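\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Z}{{\mathbb Z^d}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\ta}{\tilde a}
\newcommand{\tb}{\tilde b}
\newcommand{\pr}{{\textstyle\int}}

\title{The Bose--Hubbard model as a C*-dynamical system.\\
Local bounds, states of finite density and equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bose--Hubbard model with non-zero on-site interaction is shown to define a C*-dynamical system in every dimension. The time evolution acts pointwise norm continuously on the local compact operators, and the occupation number of a site is controlled at all times by its own initial value, whatever the state of the other sites. It follows that the dynamics has a thermodynamic limit for every translation invariant state of finite density in up to three dimensions. For repulsive interaction, the locally normal KMS states obey uniform bounds, are fixed by their local expectation values, and form a non-empty compact simplex at every temperature. Ground states are treated as well.
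\end{abstract}

\section{Introduction}

This article deals with the dynamics of infinitely many bosons which hop on a cubic lattice and interact at each site. For spin systems, the time evolution is a pointwise norm continuous group of automorphisms of a C*-algebra containing the local observables. The general theory of equilibrium states rests on this fact \cite{BrRo}. It has been an open problem whether there is such a C*-dynamical system for the Bose--Hubbard model. The obstacle is that arbitrarily many particles might gather at one site in an arbitrarily short time.

The closest result is due to Deuchert, Lampart and Lemm \cite{DLL}. They construct automorphisms of a large algebra introduced in \cite{Bu2} and prove that limits of Gibbs states satisfy the KMS condition. On that algebra the dynamics is not even weakly continuous. Continuity is recovered in the representations of invariant states for which moment bounds are assumed. The known propagation bounds also depend on information about the whole lattice. Either the total particle number enters \cite{SHOE,WaHa,FLS}, or moments of the occupation numbers must be controlled at all sites \cite{KuSa,YiLu,KVS,KuLe,ElLe}. Bounds which are uniform in the state have been obtained after adding strong particle loss \cite{LeMo}. For closed systems they are not expected \cite{DLL,ElLe,LeMo}, and free bosons provide counterexamples.

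We show that any non-zero on-site interaction prevents the sudden gathering of particles. The occupation number $n_x$ of a site satisfies the operator inequality
\begin{equation}\label{e:intro}
e^{itH} n_x \, e^{-itH} \le 2 e^{\kappa |t|}\,(n_x+\kappa) ,
\end{equation}
where $\kappa$ depends only on the dimension and on the parameters of the model. No other site appears on the right hand side. Moreover, the local compact operators move continuously in norm. Their time translates therefore generate a C*-dynamical system, which solves the above problem.

Two applications show that this system describes the intended physics. First, every translation invariant state of finite density in dimension $d\le 3$ extends uniquely to it, and its time evolution is the limit of the finite volume evolutions. If the second moment of $n_x$ is finite, this holds for $d \le 5$. As far as we know, the thermodynamic limit has not been established before under the sole assumption of finite density. Second, for repulsive interaction, bounds on the occupation numbers follow from the KMS condition and need not be assumed. The structure theory of KMS states then applies to the locally normal ones.

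The guiding idea is taken from Buchholz's work on oscillator lattices with bounded interactions \cite{Bu1}. He observed that a non-compact interaction becomes compact when it is integrated along the uncoupled dynamics, and that the local compact operators are the place to look for norm continuity. We apply this idea to the annihilation operators. They are unbounded, but a highly occupied site rotates so quickly that their time integrals are compact in the absence of hopping. The Dyson expansion used in \cite{Bu1} is not available here, since neighbors with nearly equal occupation are in resonance. Instead we derive a closed inequality for the time integrals along the \emph{interacting} dynamics. The underlying physical effect is known as self-trapping \cite{ELS}. Corrections of observables which exploit fast rotation were used for classical chains in \cite{HaMa}.

Sec.~2 fixes the notation and provides an estimate for oscillating integrals. In Sec.~3 we prove \eqref{e:intro} and the continuity of the dynamics. Sec.~4 shows that moderately occupied shells screen their interior from an arbitrary exterior. States of finite density are treated in Sec.~5, equilibrium and ground states in Sec.~6. The final section states what remains open.

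\section{Preliminaries}

Let $\cF$ be the bosonic Fock space over $\ell^2(\Z)$, with annihilation operators $a_x$ and number operators $n_x=a_x^*a_x$. Spectral projections are denoted by $\chi(\,\cdot\,)$. For finite $\Lambda\subset\Z$, let $\cB(\Lambda)$ and $\cC(\Lambda)$ be the algebras of bounded and of compact operators on the tensor factor of $\cF$ belonging to $\Lambda$. The elements of the algebras $\cB(\Lambda)$ are called local. Following \cite{Bu1}, we let $\cK$ be the C*-algebra generated by $1$ and all $\cC(\Lambda)$. It is already generated by $1$ and the one-site algebras $\cC(\{x\})$.

For any finite or infinite $\Lambda\subseteq\Z$ we put
\[
H_\Lambda=\sum_{x\in\Z}h(n_x)-J\sum_{x,y\in\Lambda,\ x\sim y}a_x^*a_y ,
\qquad h(n)=\tfrac U2\,n(n-1)-\mu n .
\]
The second sum runs over ordered pairs of nearest neighbors. The parameters $U,J,\mu$ are real, and \emph{$U\neq0$ is assumed throughout}. The letters $C,c$ denote positive constants which depend only on $d,U,J,\mu$ and may change from line to line.

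Let $\cF_N$ be the subspace of at most $N$ particles and $\cD=\bigcup_N\cF_N$. The operator $H_\Lambda$ conserves the particle number and is bounded on each $\cF_N$, so it is essentially selfadjoint on $\cD$. We write $\alpha^\Lambda_t(A)=e^{itH_\Lambda}Ae^{-itH_\Lambda}$ and $\alpha_t=\alpha_t^{\Z}$. For finite $\Lambda$, the group $\alpha^\Lambda$ restricts to the usual finite volume dynamics of $\cB(\Lambda)$.

\medskip
\noindent\textbf{Definition:} $\cA$ is the C*-algebra on $\cF$ generated by the algebras $\alpha_t(\cK)$, $t\in\RR$.
\medskip

The time integrals of the fields will turn out to be H\"older continuous with exponent $1/2$. This is the value at which Young's estimate of Stieltjes integrals \cite{Yo} fails. We therefore use a slightly stronger seminorm, an operator version of the square function in \cite{St}. The symbol $X^\#$ stands for either $X$ or $X^*$.

\medskip
\noindent\textbf{Definition:} Let $X$ be a continuously differentiable function on a compact interval $I$ of length $T$, with values in the bounded operators between two Hilbert spaces. Then $[X]_I$ is the least number such that
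\[
\int_I\frac{\|(X(t)-X(s))^\#\Psi\|^2}{(t-s)^2}\,dt\le [X]_I^2\,\|\Psi\|^2
\]
for all $s\in I$, all vectors $\Psi$ and both choices of $\#$. Moreover,
\[
\|X\|_I=\sup_{t\in I}\|X(t)\|+T^{1/2}[X]_I .
\]
(Vectors are included as operators defined on $\mathbb C$.)
\medskip

We write $\pr X$ for a primitive of $X$. Its seminorm does not depend on the constant of integration.

\begin{lemma}\label{l:young}
Let $X,Y$ be functions as above for which the following products are defined.
\begin{itemize}
\item[(i)] $\|X(t)-X(s)\|\le2|t-s|^{1/2}[X]_I$ and $[X]_I\le T^{1/2}\sup\|\dot X\|$.
\item[(ii)] $[XY]_I\le\sup\|X\|\,[Y]_I+[X]_I\sup\|Y\|$. Hence $\|XY\|_I\le\|X\|_I\|Y\|_I$.
\item[(iii)] $[\pr X\dot Y]_I\le C\|X\|_I[Y]_I$ and $[\pr\dot YX]_I\le C\|X\|_I[Y]_I$.
\item[(iv)] There is a numerical constant $c_0>0$ with the following property. If $\dot X=\dot YX$ and $T^{1/2}[Y]_I\le c_0$, then $\|X\|_I\le2\|X(s)\|$ for every $s\in I$.
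\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $X(t)-X(s)=(X(t)-X(u))+(X(u)-X(s))$, apply this to a vector, and take the quadratic mean over $u$ between $s$ and $t$. This gives the first bound. The second is immediate.

(ii) Use $X(t)Y(t)-X(s)Y(s)=X(t)(Y(t)-Y(s))+(X(t)-X(s))Y(s)$. In the last term the increment of $X$ acts on the vector $Y(s)\Psi$, which does not depend on $t$. The adjoint is treated in the same way.

(iii) We first show for vector valued functions that
\begin{equation}\label{e:young}
\Big|\int_s^t\langle f_1(u)-f_1(s),\dot f_2(u)\rangle\,du\Big|\le C\,|t-s|\,[f_1]_I[f_2]_I .
\end{equation}
By restriction, an affine change of variable and normalization, we may assume that $s=0$, $t=1$, $I=[0,1]$, $f_j(0)=0$ and $[f_j]_I\le1$. Put $\bar f_j(u)=f_j(u)-uf_j(1)$ on $I$ and $\bar f_j=0$ elsewhere. By (i), $\|f_j\|\le2$ and $\|\bar f_j(u)\|^2\le C\min(u,1-u)$ on $I$. Hence
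\[
\iint_{\RR^2}\frac{\|\bar f_j(u)-\bar f_j(u')\|^2}{(u-u')^2}\,du\,du'
\le 9+2\int_0^1\|\bar f_j(u)\|^2\Big(\frac1u+\frac1{1-u}\Big)du\le C .
\]
The left hand side is a fixed multiple of $\int|\xi|\,\|\widehat{\bar f_j}(\xi)\|^2d\xi$. So Plancherel's theorem gives $|\int\langle\bar f_1,\dot{\bar f}_2\rangle|\le C$. The integral in \eqref{e:young} differs from this one by $\int_0^1(\langle f_1(u),f_2(1)\rangle-\langle f_1(1),\bar f_2(u)\rangle)\,du$, which is bounded as well. This proves \eqref{e:young}.

Now let $Z=\pr X\dot Y$. Choosing $f_1=X^*\Phi$ and $f_2=Y\Psi$, we obtain
\[
\|Z(t)-Z(s)-X(s)(Y(t)-Y(s))\|\le C|t-s|\,[X]_I[Y]_I .
\]
Thus $[Z]_I\le\sup\|X\|\,[Y]_I+CT^{1/2}[X]_I[Y]_I$. For $Z^*$ one uses here that $X(s)^*\Psi$ does not depend on $t$. The second claim follows by taking adjoints.

(iv) By (i) and (iii), $\|X\|_I\le\|X(s)\|+3T^{1/2}[X]_I\le\|X(s)\|+Cc_0\|X\|_I$.
\end{proof}

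\section{Dynamics}

In this section we derive bounds at a single site $x$ which are uniform in the volume and in the particle number. Fix $\Lambda\subseteq\Z$ and $N$. We write $a=a_x$, $n=n_x$ and $b=\sum_{y\in\Lambda,\,y\sim x}a_y$, with $b=0$ if $x\notin\Lambda$.

In the two lemmas below all operators act on $\cF_N$, where they are bounded, and adjoints are taken in this space. The operators $a$, $b$, $H_\Lambda$ and all functions of $n$ leave $\cF_N$ invariant. An identity on $\cD$ built from them remains valid on $\cF_N$ if all starred factors stand on the left, and our identities will be written in this way. We put $X(t)=\alpha^\Lambda_t(X)$ and $\dot X=i[H_\Lambda,X]$. For the function $X(\cdot)$ and its primitives, a shift of the interval conjugates all increments by one unitary. So the seminorms depend only on the length $T$ of the interval, and we write $[X]_T$, $[\pr X]_T$ and $\|X\|_T$.

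For $R\ge2$ consider the contractions
\[
z_R=R\,(n+R)^{-1},\qquad g_R=R^{1/2}(n+R)^{-1}a .
\]
Their equations of motion close. Indeed, for $Z=(n+R)^{-1}$ and $G=Za$, the relation $af(n)=f(n+1)a$ gives
\[
[a,Z]=-GZ,\quad [a^*,Z]=(GZ)^*,\quad [a,G]=-G^2,\quad [a^*,G]=-(R-1)Z^2(1-Z)^{-1},
\]
and $[h(n),G]=-(Un-\mu)G$. Omitting the index $R$, we arrive at
\begin{align}
\dot z&=-iJR^{-1/2}\big((gz)^*b-b^*gz\big),\label{e:z}\\
\dot g&=-i(Un-\mu)g+D=-iUR^{1/2}a+i(UR+\mu)g+D,\label{e:g}
\end{align}
where
\[
D=D_R=iJR^{-1/2}\big(\phi(z)\,b+b^*g^2\big),\qquad \phi(z)=(1-1/R)\,z^2(1-z/R)^{-1}.
\]
Since $U\neq0$, equation \eqref{e:g} can be solved for $a$. It expresses the time integral of $a$ by bounded terms and by integrals of the neighboring fields, the latter with a small coefficient. This leads to the central estimate of the article.

\begin{lemma}\label{l:core}
There is $R_0\ge2$, depending only on $d,U,J,\mu$, such that for all sites and all $R'\ge R\ge R_0$
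\begin{itemize}
\item[(i)] $[\pr a]_{1/R}\le C$ and $[\pr D_R]_{1/R}\le CR^{-1/2}$,
\item[(ii)] $\|(n+R')^{-1}\|_{1/R}\le CR^{-1}$ and $\|(n+R')^{-1}a\|_{1/R}\le CR^{-1/2}$.
\end{itemize}
(Recall that the constants do not depend on $\Lambda$ and $N$.)
\end{lemma}

\begin{proof}
Let $\theta(T)=1+\sup_y[\pr a_y]_T$. Since $\|a_y\|^2\le N$, we have
\[
[\pr a_y]_T^2\le[\pr a_y]_{T'}^2\le[\pr a_y]_T^2+N(T'-T),\qquad 0\le T\le T' .
\]
So $\theta$ is continuous and $\theta(0)=1$. We shall find constants $c_1\le1/2$ and $C_1\ge1$ such that
\begin{equation}\label{e:boot}
T\,\theta(T)^2\le c_1\quad\text{implies}\quad\theta(T)\le C_1 .
\end{equation}
Assume the inequality on the left, and let $\theta=\theta(T)$, $R\ge1/T$ and $\tau=1/R$.

We begin with the regularity of $z$ and $g$. Put $\sigma=1+\tau^{1/2}([z]_\tau+[g]_\tau)$. By Lemma~\ref{l:young}(ii) and the geometric series for $\phi$, the norms $\|gz\|_\tau$, $\|g^2\|_\tau$ and $\|\phi(z)\|_\tau$ are at most $C\sigma$. Also $[\pr b]_\tau\le2d\theta$. Parts (i) and (iii) of that lemma, applied to \eqref{e:z} and \eqref{e:g}, yield
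\[
[z]_\tau+[\pr D]_\tau\le CR^{-1/2}\sigma\theta,\qquad [g]_\tau\le CR^{1/2}\theta+[\pr D]_\tau .
\]
Hence $\sigma\le C\theta+C\sigma\theta/R$. As $\theta/R\le c_1$, the last term can be absorbed if $c_1$ is small. Therefore
\begin{equation}\label{e:reg}
[z]_\tau+[g]_\tau\le CR^{1/2}\theta,\qquad [z]_\tau+[\pr D]_\tau\le CR^{-1/2}\theta^2 .
\end{equation}
In particular, $\|z(u)-z\|$ and $\|\int_0^uD(s)\,ds\|$ are at most $C\theta^2/R$ for $|u|\le\tau$.

Next, on $\cF$ one has $g^*g=Rn/(n+R-1)^2$, $gg^*=R(n+1)/(n+R)^2$ and $z(1-z)=Rn/(n+R)^2$. So $g^*g$ and $gg^*$ are bounded by $4z(1-z)+1/R$, and this remains true on $\cF_N$. For unit vectors $\Psi$ and $|u|\le\tau$ it follows that
\[
\|g(u)^\#\Psi\|^2\le4\langle\Psi,z(1-z)\Psi\rangle+C\theta^2/R .
\]
Let $F(t)=\int_0^ta(u)\,du$. Integration of \eqref{e:g} gives
\[
iUR^{1/2}F(t)=g-g(t)+i(UR+\mu)\int_0^tg(u)\,du+\int_0^tD(u)\,du .
\]
We use this at $t=\pm1/R$ and obtain
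\[
\|F(\pm1/R)^\#\Psi\|^2\le C\big(\langle\Psi,n(n+R)^{-2}\Psi\rangle+\theta^2R^{-2}+\theta^4R^{-3}\big).
\]
This holds for every $R\ge1/T$. Substitute $|t|=1/R$ and note that $\int_0^\infty n(n+R)^{-2}dR\le1$. Then
\[
\int_{-T}^T\frac{\|F(t)^\#\Psi\|^2}{t^2}\,dt\le C\,(1+\theta^2T+\theta^4T^2)\le C .
\]
Since $F(t)-F(s)=\alpha_s^\Lambda(F(t-s))$ and the site was arbitrary, \eqref{e:boot} is proved.

Let $T_0=c_1/(2C_1)^2$. By \eqref{e:boot}, the function $\theta$ does not take the value $2C_1$ on $[0,T_0]$. Being continuous, it stays below this value. So \eqref{e:reg} holds with $\theta\le 2C_1$ for all $R\ge R_0=1/T_0$, and (i) follows.

For (ii) we split the integral defining the seminorm at $|t-s|=1/R'$. This gives
\[
[X]_{1/R}^2\le2[X]_{1/R'}^2+8R'\|X\|^2 .
\]
By \eqref{e:reg}, both $\|z_{R'}\|_{1/R}$ and $\|g_{R'}\|_{1/R}$ are thus at most $C(R'/R)^{1/2}$. Dividing by $R'$ and by $R'^{1/2}$, respectively, we get (ii).
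\end{proof}

Powers of $n$ satisfy linear equations whose coefficients are now under control. The second factor in the following weight will only be needed in Sec.~6.

\begin{lemma}\label{l:weight}
There is $\kappa\ge R_0$, depending only on $d,U,J,\mu$, with the following property. Let $k\ge1$, $0\le l\le k+1$, $R'\ge R\ge\kappa k$ and $W=(n+R)^k(n+R')^{-l}$. Then
\begin{itemize}
\item[(i)] $\dot W=VW$ for an operator $V$ with $[\pr V]_{1/R}\le CkR^{-1/2}$,
\item[(ii)] $\|W(\cdot)\Psi\|_I\le2\|W(s)\Psi\|$ for every interval $I$ of length $1/R$, every $s\in I$ and $\Psi\in\cF_N$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $Z=(n+R)^{-1}$, $Z'=(n+R')^{-1}$ and
\[
w=W(n+1)/W(n)=(1+Z)^k(1+Z')^{-l},\qquad B_\pm=(w^{\pm1}-1)\,a .
\]
Then $[a^*,W]=-B_+^*W$ and $[a,W]=-B_-W$. So $\dot W=VW$ with $V=iJ(B_+^*b+b^*B_-)$.

Expand $w^{\pm1}-1$ in powers of $Z,Z'$. The coefficients are dominated in modulus by those of $(1-Z)^{-k}(1-Z')^{-l}-1$. In each monomial we combine one factor $Z$ or $Z'$ with $a$. Let $\zeta=C/R$ be the bound on $\|Z\|_{1/R}$ and $\|Z'\|_{1/R}$ from Lemma~\ref{l:core}(ii), and take $\kappa$ so large that $k\zeta\le1/2$. Since the norm is submultiplicative and $k+l\le3k$,
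\[
\|B_\pm\|_{1/R}\le CR^{-1/2}\,\zeta^{-1}\big((1-\zeta)^{-3k}-1\big)\le CkR^{-1/2}.
\]
Lemmas~\ref{l:young}(iii) and \ref{l:core}(i) now give the claim.

(ii) We have $R^{-1/2}[\pr V]_{1/R}\le C/\kappa\le c_0$ for large $\kappa$. So Lemma~\ref{l:young}(iv) applies to the function $W(\cdot)\Psi$.
\end{proof}

None of these bounds depends on $N$. We can therefore return to the full Fock space and obtain our first main result.

\begin{proposition}\label{p:dyn}
Let $U\ne0$. For all $\Lambda\subseteq\Z$, $x\in\Z$ and $t\in\RR$ the following holds.
\begin{itemize}
\item[(i)] The operator $\int_0^t\alpha^\Lambda_s(a_x)\,ds$, defined on $\cD$, has norm at most $C(|t|^{1/2}+|t|)$.
\item[(ii)] For $k\ge1$, $R\ge\kappa k$ and $\Psi\in\cD$,
\[
\|(n_x+R)^ke^{-itH_\Lambda}\Psi\|\le2e^{R|t|}\,\|(n_x+R)^k\Psi\| .
\]
In particular, \eqref{e:intro} holds on $\cD$ for $H=H_\Lambda$.
\item[(iii)] $\lim_{s\to0}\sup_\Lambda\|\alpha_s^\Lambda(A)-A\|=0$ for every $A\in\cK$. Hence $(\cA,\alpha)$ is a C*-dynamical system. The algebra $\cA$ is separable, contains $\cK$, and is stable under lattice translations, which commute with $\alpha$.
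\end{itemize}
\end{proposition}

\begin{proof}
(i) Divide the time interval into pieces of length at most $1/R_0$, and use Lemmas~\ref{l:young}(i) and \ref{l:core}(i).

(ii) Iterate Lemma~\ref{l:weight}(ii), with $l=0$, over at most $1+R|t|$ intervals. For \eqref{e:intro} take $k=1$ and $R=\kappa$, and use that the square root is operator monotone.

(iii) Let $R=R_0$. By Lemmas~\ref{l:young}(i) and \ref{l:core}(ii), $\|\alpha^\Lambda_s(A)-A\|\le C|s|^{1/2}$ for $A=z_R$ and $A=g_R$, if $|s|\le1/R$. These two operators generate $\cC(\{x\})$. Indeed, on the one-site space $z_R$ is compact with simple non-zero eigenvalues, and $g_R$ is a compact shift of its eigenvectors with non-zero weights. The operators having the stated continuity property form a unital C*-algebra, which thus contains $\cK$. Likewise, the operators on which $\alpha$ acts norm continuously form an $\alpha$-invariant C*-algebra, which contains $\cA$. As $\cK$ is separable and rational times suffice to generate $\cA$, this algebra is separable too. The statement about translations is clear.
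\end{proof}

The hypothesis $U\neq0$ is necessary. For free bosons with $J\ne0$, a sufficiently large cloud of particles at any distance populates an empty site with probability close to one after any short time, cf.\ \cite[Sec.~1]{LeMo}. In the interacting model the same experiment has the opposite outcome. Let $\Psi\in\cD$ be a unit vector without particles within distance $r$ of $x$. Let $u_j(t)$ be the largest expectation value of $\alpha_t(n_y)$ for $y$ within distance $j$ of $x$. The equation of motion gives $u_j(t)\le4d|J|\int_0^tu_{j+1}(s)\,ds$ for $j<r$ and $t\ge0$, as in \cite{SHOE}. By \eqref{e:intro}, $u_r(t)\le2\kappa e^{\kappa t}$. Hence
\[
\langle\Psi,\alpha_t(n_x)\Psi\rangle\le2\kappa\,e^{\kappa t}\,(4d|J|t)^r/r! .
\]
This is a linear cone whose constants do not depend on the number of particles outside.

\section{Screening}

Proposition~\ref{p:dyn} allows us to truncate the hopping at selected sites without knowing anything about the others. Truncation is a standard tool in this subject \cite{KuSa,KVS,DLL,ElLe}. We apply it only in a family of concentric shells. The sites between the shells and outside of them remain unrestricted.

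Let $|x|$ be the maximum norm and $\Delta_r=\{x:|x|\le r\}$. Fix an integer $\ell\ge3$, integers $0\le\rho_1<\dots<\rho_m$ and $r$ such that the shells
\[
S_j=\{x:\rho_j<|x|\le\rho_j+\ell\},\qquad j=1,\dots,m,
\]
are disjoint and contained in $\Delta_r$. For an integer $M\ge1$ define $\ta_x$ on the occupation number basis by $\ta_x|n\rangle=\min(n,M)^{1/2}|n-1\rangle$. Then
\[
\|\ta_x\|=M^{1/2},\qquad[\ta_x,n_x]=\ta_x,\qquad[\ta_x,\ta_x^*]=p_x:=\chi(n_x<M).
\]
Let $\tilde H_\Lambda$ arise from $H_\Lambda$ by replacing $a_x^*a_y$ with $\ta_x^*\ta_y$ whenever $x,y$ lie in the same shell. The corresponding dynamics is denoted by $\tilde\alpha^\Lambda$.

The next lemma shows that signals cross the shells with a velocity of order $M^{1/2}$, although the truncated hopping terms have norm of order $M$. A velocity proportional to the square root of the total particle number was found in \cite{WaHa}.

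\begin{lemma}\label{l:lr}
There is a constant $v$, depending only on $d,U,J,\mu$, with the following property. Let $A\in\cC(\Delta_{\rho_1})$ be selfadjoint, with finitely many non-zero matrix elements in the occupation number basis. Then, for $\Lambda,\Lambda'\supseteq\Delta_r$,
\[
\|\tilde\alpha^\Lambda_t(A)-\tilde\alpha^{\Lambda'}_t(A)\|\le2\|A\|\,e^{vM^{1/2}|t|}\,\big(Cr^{d-1}M^{1/2}e^{-\ell}\big)^m .
\]
\end{lemma}

\begin{proof}
The operator $A$ changes the particle number by a bounded amount, so the following computations are justified on $\cD$. Put $\lambda=vM^{1/2}$ and $\hat f=\sup_te^{-\lambda|t|}|f(t)|$. Integration from $0$ to $t$ has norm at most $1/\lambda$ with respect to this weight. Let $\Lambda_j=\Delta_{\rho_j+\ell-1}$ and
\[
e_j(t)=\sup_{\Lambda\supseteq\Lambda_j}\|\tilde\alpha^\Lambda_t(A)-\tilde\alpha^{\Lambda_j}_t(A)\|,\qquad e_0(t)=\|A\| .
\]
It suffices to prove that $\hat e_j\le Cr^{d-1}M^{1/2}e^{-\ell}\,\hat e_{j-1}$.

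Fix $j$ and write $X(t)=\tilde\alpha_t^{\Lambda_j}(X)$. For $y\in\Lambda_j$ let $\gamma_y(t)=\|[\ta_y(t),A]\|$. This norm is at most $2M^{1/2}\|A\|$, and it does not change if $\ta_y$ is replaced by $\ta_y^*$. The bonds leaving $\Lambda_j$ lie in $S_j$, and there are at most $Cr^{d-1}$ of them. If they are removed from $\tilde H_\Lambda$, the evolution of $A$ becomes $A(t)\in\cB(\Lambda_j)$. Duhamel's formula therefore gives
\begin{equation}\label{e:cut}
\hat e_j\le Cr^{d-1}M^{1/2}\lambda^{-1}\max_{|y|=\rho_j+\ell-1}\hat\gamma_y .
\end{equation}

Now let $y\in\Lambda_j$ with $|y|\ge\rho_j+2$. All bonds at $y$ are truncated. Writing $\tb_y$ for the sum of the $\ta_{y'}$ over the neighbors $y'\in\Lambda_j$ of $y$, we have
\[
\dot n_y=iJ(\ta_y^*\tb_y-\tb_y^*\ta_y),\qquad \dot{\ta}_y=-i(Un_y-\mu)\ta_y+iJp_y\tb_y .
\]
Let $\Gamma_y$ be the maximum of $\hat\gamma_{y'}$ over $y'=y$ and these neighbors. Since $A$ commutes with $n_y$, the first equation shows that $\delta_y(t)=\|[n_y(t),A]\|$ is finite and
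\[
\hat\delta_y\le CM^{1/2}\lambda^{-1}\Gamma_y .
\]
Moreover, $\|[p_y(t),A]\|\le\delta_y(t)$. To see this, note that for selfadjoint $B$ one has $\|[p_y,B]\|=\|(1-p_y)Bp_y\|$ and
\[
(1-p_y)Bp_y=\int_0^\infty e^{-s(n_y-M)}(1-p_y)\,[n_y,B]\,p_y\,e^{s(n_y-M)}\,ds .
\]
The integrand has norm at most $e^{-s}\|[n_y,B]\|$.

The commutator $K(t)=[\ta_y(t),A]$ vanishes at $t=0$. It satisfies
\[
\dot K=-i(Un_y-\mu)K-iU[n_y,A]\,\ta_y+iJ[p_y,A]\,\tb_y+iJp_y[\tb_y,A],
\]
where all operators except $A$ are taken at time $t$. The first term does not contribute to the derivative of $\|K(t)\Psi\|^2$, $\Psi\in\cD$. Hence
\[
\hat\gamma_y\le C\lambda^{-1}(M^{1/2}\hat\delta_y+\Gamma_y)\le C(v^{-2}+v^{-1})\,\Gamma_y\le e^{-1}\Gamma_y
\]
if $v$ is large. Starting from $|y|=\rho_j+\ell-1$, we can iterate this bound $\ell-2$ times and end at sites $y'\in S_j$. For $j>1$ these lie outside of $\Lambda_{j-1}$, so $\ta_{y'}$ commutes with $\tilde\alpha_t^{\Lambda_{j-1}}(A)$. Thus $\hat\gamma_{y'}\le2M^{1/2}\hat e_{j-1}$, which is also true for $j=1$. Inserting this into \eqref{e:cut} completes the proof.
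\end{proof}

It remains to remove the truncation. This is where the single-site character of Proposition~\ref{p:dyn}(ii) is used.

\begin{proposition}\label{p:screen}
Let $L\ge\kappa$, let $M\ge2Le^{\kappa(1+2|t|)}$ be an integer, and let $Q$ be the product of the projections $\chi(n_y\le L)$ over $y\in S_1\cup\dots\cup S_m$. For every $A\in\cB(\Delta_{\rho_1})$ and all finite or infinite $\Lambda,\Lambda'\supseteq\Delta_r$,
\[
\|(\alpha^\Lambda_t(A)-\alpha^{\Lambda'}_t(A))\,Q\|\le C\|A\|\Big(|t|\,r^dMe^{-L}+e^{vM^{1/2}|t|}\big(Cr^{d-1}M^{1/2}e^{-\ell}\big)^m\Big).
\]
\end{proposition}

\begin{proof}
Norm bounds are preserved under strong limits. Taking real and imaginary parts and cutting off the occupation numbers in $\Delta_{\rho_1}$, we may thus assume that $A$ is as in Lemma~\ref{l:lr}, with $\|A\|\le1$. It is then enough to bound $(\alpha_t^\Lambda(A)-\tilde\alpha_t^\Lambda(A))Q\Psi$ by $C|t|r^dMe^{-L}$ for unit vectors $\Psi\in\cD$. Dropping the index $\Lambda$ of the Hamiltonians, we have
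\[
\alpha^\Lambda_t(A)-\tilde\alpha^\Lambda_t(A)=(e^{itH}-e^{it\tilde H})Ae^{-itH}+e^{it\tilde H}A\,(e^{-itH}-e^{-it\tilde H}).
\]
By Duhamel's formula, the norm in question is at most $2|t|\sup\|(H-\tilde H)\Phi\|$. Here $\Phi$ runs over the vectors $e^{isH}Ae^{-itH}Q\Psi$ and $e^{-isH}Q\Psi$ with $|s|\le|t|$.

Let $y$ lie in a shell and put $k=L/\kappa$. As $A$ commutes with $n_y$, Proposition~\ref{p:dyn}(ii) with $R=L$ gives $\|(n_y+L)^k\Phi\|\le4e^{2L|t|}(2L)^k$. Consequently
\[
\|(n_y+1)\chi(n_y\ge M)\Phi\|\le M^{1-k}\|(n_y+L)^k\Phi\|\le4Me^{-L}.
\]
The operator $a_y^*a_{y'}-\ta_y^*\ta_{y'}$ is a weighted shift in the occupation number basis. Its weights are at most $1+\max(n_y,n_{y'})$, and they vanish if this maximum is less than $M$. So it maps $\Phi$ to a vector of norm at most $8Me^{-L}$. The operator $H-\tilde H$ consists of at most $Cr^d$ such terms, and the claim follows.
\end{proof}

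\section{States of finite density}

The algebra $\cA$ was defined in terms of the global dynamics. We now show that, for a large class of states, it contains no information beyond the local observables. For a state $\omega$ on $\cK$, or on a larger algebra, put
\[
q_\omega(L)=\sup_x\,\omega(\chi(n_x>L)).
\]
Note that these projections belong to $\cK$.

\medskip
\noindent\textbf{Definition:} The state $\omega$ is \emph{locally normal} if $\lim_{L\to\infty}\omega(\chi(n_x>L))=0$ for each $x$. It is \emph{tempered} if
\begin{equation}\label{e:temp}
\liminf_{L\to\infty}\ L^{(d-1)/2}\,(\log L)\,q_\omega(L)=0 .
\end{equation}

Since $q_\omega$ is decreasing, tempered states are locally normal. Conversely, let $\omega$ be locally normal and translation invariant, and suppose that $n_x$ has a finite moment of some order $p>0$ with $p\ge(d-1)/2$. Then $\sum_j2^{jp}q_\omega(2^j)<\infty$. Because $\sum_j1/j$ diverges, this implies $\liminf_jj\,2^{jp}q_\omega(2^j)=0$, so $\omega$ is tempered. In particular, \emph{finite density suffices for $d\le3$, and a finite second moment suffices for $d\le5$}. Without translation invariance, a uniform bound on a moment of order $p>(d-1)/2$ is enough.

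In such states a large cube may well contain highly occupied sites. But most thin shells avoid them, and this is all that Proposition~\ref{p:screen} requires.

\begin{lemma}\label{l:shells}
Let $t_0>0$. For large $L$ there are numbers $r_L\to\infty$, $\varepsilon_L\to0$ and projections $P_L\in\cK$, commuting with $\cB(\Delta_{r_L})$, such that
\begin{itemize}
\item[(i)] $\|(\alpha_t^\Lambda(A)-\alpha_t(A))P_L\|\le\varepsilon_L\|A\|$ for $A\in\cB(\Delta_{r_L})$, $\Lambda\supseteq\Delta_{3r_L}$ and $|t|\le t_0$,
\item[(ii)] $\omega(1-P_L)\le C(t_0)\,L^{(d-1)/2}(\log L)\,q_\omega(L)$ for every state $\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose
\[
M=\lceil2Le^{\kappa(1+2t_0)}\rceil,\quad\ell=\lceil2d\log L\rceil,\quad m=\lceil2(vt_0+1)M^{1/2}/\ell\rceil,\quad r_L=m\ell,\quad r=3r_L .
\]
Then $r$ is of order $L^{1/2}$. Divide $\Delta_r\setminus\Delta_{r_L}$ into $2m$ shells of thickness $\ell$. Given a configuration of occupation numbers, call a shell good if $n_y\le L$ at all of its sites. Let $P_L$ project onto the configurations with at least $m$ good shells.

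(i) Decompose $P_L$ according to the set of good shells. This gives at most $4^m$ projections, each dominated by a projection $Q$ as in Proposition~\ref{p:screen}. For large $L$ we have $Cr^{d-1}M^{1/2}\le L^d\le e^{\ell/2}$. So the claim holds with
\[
\varepsilon_L=C\,4^m\big(t_0\,r^dMe^{-L}+e^{-M^{1/2}}\big).
\]
This tends to zero because $m=O(L^{1/2}/\log L)$.

(ii) We have $1-P_L\le m^{-1}\sum_{y\in\Delta_r}\chi(n_y>L)$ and $(2r+1)^d/m\le Cr^{d-1}\ell$.
\end{proof}

The GNS representation of a locally normal state on $\cK$ extends normally to each $\cB(\Lambda)$, as recalled in the following proof. We use the same symbols for these extensions.

\begin{proposition}\label{p:limit}
Let $\omega$ be a tempered state on $\cK$ with GNS representation $(\pi,\cH,\Omega)$.
\begin{itemize}
\item[(i)] For every local $A$, the operators $\pi(\alpha^\Lambda_t(A))$ converge strongly as the finite sets $\Lambda$ increase to $\Z$, uniformly on compact sets of times.
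\item[(ii)] $\omega$ has exactly one extension to a state on $\cA$. Its GNS representation is an extension of $\pi$ on the same space $\cH$, with $\pi(\alpha_t(A))=\lim_\Lambda\pi(\alpha_t^\Lambda(A))$ for local $A\in\cK$. In particular, $\pi(\cA)''=\pi(\cK)''$.
\item[(iii)] The limits $\omega_t(A)=\lim_\Lambda\omega(\alpha^\Lambda_t(A))$ define tempered states on $\cK$, and $(\omega_t)_s=\omega_{t+s}$.
\end{itemize}
For $d\le3$ this applies to every translation invariant, locally normal state of finite density, and the evolution maps this class of states onto itself.
\end{proposition}

\begin{proof}
(i) Let $\bar\omega$ be any extension of $\omega$ to a state on all bounded operators on $\cF$, with GNS representation $\bar\pi$. We identify $\cH$ with the closure of $\bar\pi(\cK)\Omega$. For finite $\Lambda$ let $E_j=\prod_{x\in\Lambda}\chi(n_x\le j)$. Local normality gives $\pi(E_j)\Omega\to\Omega$. Also $\|[E_j,B]\|\to0$ for $B\in\cK$, as one checks on the generators. So $\pi(E_j)\to1$ strongly on $\cH$. For $A\in\cB(\Lambda)$ we have $AE_j\in\cC(\Lambda)$, and hence $\bar\pi(A)=\lim_j\pi(AE_j)$ on $\cH$. This is the normal extension of $\pi$. It lies in $\pi(\cK)''$ and does not depend on $\bar\omega$.

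Let $A$ and $B\in\cK$ be local. For large $L$, $\Lambda\supseteq\Delta_{3r_L}$ and $|t|\le t_0$, Lemma~\ref{l:shells}(i) gives
\begin{equation}\label{e:conv}
\|\bar\pi\big(\alpha_t^\Lambda(A)-\alpha_t(A)\big)\,\pi(B)\Omega\|\le\|A\|\,\|B\|\,\big(\varepsilon_L+2\,\omega(1-P_L)^{1/2}\big).
\end{equation}
By Lemma~\ref{l:shells}(ii) and \eqref{e:temp}, the right hand side is arbitrarily small for suitable $L$. The vectors $\pi(B)\Omega$ are dense in $\cH$, so (i) follows.

(ii) Relation \eqref{e:conv} also shows that $\bar\pi(\alpha_t(A))$ leaves $\cH$ invariant and coincides there with the limit in (i). Thus $\bar\pi(\cA)$ leaves $\cH$ invariant, and its action on $\cH$ does not depend on $\bar\omega$. Every extension of $\omega$ to $\cA$ is the restriction of some $\bar\omega$. This proves (ii).

(iii) Denote the extension again by $\omega$. By (ii), $\omega_t$ is the restriction of $\omega\circ\alpha_t$ to $\cK$. Let $\gamma=2e^{\kappa(1+|t|)}$ and $L\ge\kappa$. Proposition~\ref{p:dyn}(ii) with $R=L$ and $k=L/\kappa$ yields
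\[
\|\chi(n_x>\gamma L)\,e^{-itH_{\Z}}\,\chi(n_x\le L)\|\le2e^{-L}.
\]
Hence $\alpha_t(\chi(n_x>\gamma L))\le2\chi(n_x>L)+8e^{-2L}$, and
\[
q_{\omega_t}(\gamma L)\le2q_\omega(L)+8e^{-2L}.
\]
So $\omega_t$ is tempered. Its unique extension is $\omega\circ\alpha_t$, which gives the group law. If $\omega$ is translation invariant, so is its unique extension, and hence so is $\omega_t$. The last inequality then shows that finite moments remain finite.
\end{proof}

\section{Equilibrium and ground states}

From now on let $U>0$ and $0<\beta\le\infty$. KMS states at $\beta=\infty$ are understood to be ground states, and then $1/\beta=0$. We use the following standard facts about a KMS state $\omega$, cf.\ \cite[Sec.~5.3.1]{BrRo}. It is invariant under the dynamics. For each element $X$ of the algebra there is a positive measure $\nu$ with $\omega(X^*\alpha_t(X))=\int e^{itE}d\nu(E)$. One has $\int e^{-\beta E}d\nu(E)=\omega(XX^*)$ if $\beta<\infty$, and $\nu$ is supported in $[0,\infty)$ if $\beta=\infty$. In either case
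\begin{equation}\label{e:kms}
\int_{E<0}|E|\,d\nu(E)\le\beta^{-1}\,\omega(XX^*).
\end{equation}

Removing a particle from a highly occupied site lowers the energy by a large amount. By \eqref{e:kms} such sites must therefore be rare. The estimates of Sec.~3 turn this into a proof which needs no information about the neighboring sites.

\begin{lemma}\label{l:kms}
Let $\omega$ be a locally normal KMS state of $(\cA,\alpha)$ at inverse temperature $\beta$. Then
\[
q_\omega(L)\le C\,e^{2/\beta-cL},\qquad L\ge0 .
\]
The same bound holds for the Gibbs and ground states of the finite systems $(\cB(\Lambda),\alpha^\Lambda)$, extended by the vacuum outside of $\Lambda$.
\end{lemma}

\begin{proof}
The two cases are treated in the same way, so we consider the first. Fix a site, let $k\ge1$ and $R'\ge R\ge\kappa k$, and put
\[
W=(n+R)^k(n+R')^{-k-1},\qquad X=g_RW .
\]
The operators $W$, $X$ and $nX$ are compact on the one-site space and thus belong to $\cK$. For $0<\eta\le1/R$ let $\varphi(s)=\eta^{-1}\max(1-|s|/\eta,0)$ and
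\[
X_\eta=i\int\varphi'(s)\,\alpha_s(X)\,ds,\qquad K_\eta=X_\eta+\int\varphi(s)\,\alpha_s\big((Un-\mu)X\big)\,ds .
\]
Both are elements of $\cA$. The Fourier transform $\hat\varphi(E)=\int e^{isE}\varphi(s)\,ds$ takes values in $[0,1]$. So \eqref{e:kms} implies
\begin{equation}\label{e:lower}
\omega(X^*X_\eta)=\int E\,\hat\varphi(E)\,d\nu(E)\ge-\beta^{-1}\omega(XX^*).
\end{equation}

The operator $K_\eta$ is the contribution of the hopping. We estimate it on $\cF_N$, in the notation of Sec.~3. By \eqref{e:g} and Lemma~\ref{l:weight},
\[
\dot X=-i(Un-\mu)X+V'W,\qquad V'=D_R+g_RV .
\]
Integration by parts gives $K_\eta=-i\int\varphi(s)V'(s)W(s)\,ds$. Lemmas~\ref{l:young}(iii), \ref{l:core} and \ref{l:weight}(i) show that $[\pr V']_{1/R}\le CkR^{-1/2}$. Let $\Psi\in\cF_N$, $|s|\le\eta$ and $I=[0,1/R]$, and put
\[
f_1(t)=g_R(t)W(t)\Psi,\qquad f_2(t)=\int_0^tV'(u+s)W(u+s)\Psi\,du .
\]
By Lemma~\ref{l:weight}(ii), the norms of $W(\cdot)\Psi$ on $I$ and on $I+s$ are at most $4\|W\Psi\|$. Hence $\|f_1\|_I\le C\|W\Psi\|$ and $[f_2]_I\le CkR^{-1/2}\|W\Psi\|$. Parts (i) and (iii) of Lemma~\ref{l:young} now yield
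\[
\Big|\int_I\langle f_1(t),\dot f_2(t)\rangle\,dt\Big|\le CR^{-1/2}\,\|f_1\|_I\,[f_2]_I\le CkR^{-1}\|W\Psi\|^2 .
\]
We average over $s$ with the weight $\varphi$. Since $N$ is arbitrary, we obtain the inequality in $\cA$
\[
R\int_0^{1/R}\alpha_t\big(\operatorname{Re}X^*K_\eta\big)\,dt\le Ck\,W^2 .
\]
As $\omega$ is invariant, $\operatorname{Re}\omega(X^*K_\eta)\le Ck\,\omega(W^2)$.

Combine this with \eqref{e:lower} and let $\eta\to0$. We have $X^*X\le W^2$, and $XX^*\le e^2W^2$ because $W(n+1)\le e\,W(n)$. It follows that
\[
U\,\omega(X^*nX)\le C\,(k+1/\beta)\,\omega(W^2).
\]
On the other hand,
\[
X^*nX=\frac{R\,n(n-1)}{(n+R-1)^2}\,W^2\ge\frac R6\,W^2\,\chi(n\ge R).
\]
Choose $R=\kappa'(k+1/\beta)$ with a sufficiently large constant $\kappa'\ge\kappa$. Then $\omega(W^2\chi(n\ge R))\le\omega(W^2)/2$, and therefore
\[
\omega(W^2)\le2\,\omega(W^2\chi(n<R))\le2\,(2R)^{2k}R'^{-2k-2}.
\]
Multiplying by $R'^{2k+2}$ and letting $R'\to\infty$, we get
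\[
\sum_{j\ge0}(j+R)^{2k}\,\omega(\chi(n=j))\le2\,(2R)^{2k}.
\]
By local normality, $\omega(\chi(n>L))=\sum_{j>L}\omega(\chi(n=j))$. So $q_\omega(2eR)\le2e^{-2k}$ for every $k\ge1$. This proves the claim for $L\ge2e\kappa'(1+1/\beta)$, with $c=1/(e\kappa')$. For smaller $L$ it is trivial if $C\ge e^2$.
\end{proof}

Thus all locally normal equilibrium states are tempered, with common bounds. This brings them within reach of the general theory of C*-dynamical systems.

\begin{proposition}\label{p:kms}
Let $U>0$, let $d,J,\mu$ be arbitrary, and let $0<\beta\le\infty$. Let $\mathcal E_\beta$ be the set of locally normal KMS states of $(\cA,\alpha)$ at inverse temperature $\beta$.
\begin{itemize}
\item[(i)] Each $\omega\in\mathcal E_\beta$ is fixed by its restriction to $\cK$. In its GNS representation $\pi(\cA)''=\pi(\cK)''$, and the dynamics is the strong limit of the finite volume dynamics.
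\item[(ii)] $\mathcal E_\beta$ contains every weak-* limit point of the Gibbs states (for $\beta=\infty$, of the ground states) of the cubes $\Delta_j$, $j\to\infty$. In particular, it is not empty.
\item[(iii)] $\mathcal E_\beta$ is convex and weak-* compact, and it contains translation invariant states. For $\beta<\infty$ it is a Choquet simplex whose extremal points are factor states. For $\beta=\infty$ its extremal points are pure.
\end{itemize}
\end{proposition}

\begin{proof}
(i) This follows from Lemma~\ref{l:kms} and Proposition~\ref{p:limit}.

(ii) In a finite cube the Hamiltonian grows quadratically with the particle number. So the finite volume states $\omega_j$ exist. Extended by the vacuum, they are normal states on $\cF$. As $\cA$ is separable, any limit point $\omega$ of their restrictions to $\cA$ is the limit of a subsequence. By Lemma~\ref{l:kms}, the states $\omega_j$ and $\omega$ satisfy a common exponential bound. Relation \eqref{e:conv} for $\omega_j$ then shows that, for local $A,B\in\cK$ and along the subsequence,
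\[
\omega_j\big(B\,\alpha_t^{\Delta_j}(A)\big)\to\omega(B\,\alpha_t(A)),\qquad
\omega_j\big(\alpha_t^{\Delta_j}(A)\,B\big)\to\omega(\alpha_t(A)\,B).
\]
Taking $B=1$, we see that $\omega\circ\alpha_t$ and $\omega$ agree on $\cK$. By Proposition~\ref{p:limit}(ii) they agree on $\cA$.

For $\beta<\infty$, the KMS condition is equivalent to the identities
\[
\int f(t)\,\omega(B\,\alpha_t(A))\,dt=\int f(t+i\beta)\,\omega(\alpha_t(A)\,B)\,dt
\]
for all $f$ whose Fourier transform is smooth and compactly supported \cite[Prop.~5.3.12]{BrRo}. They hold in finite volume. By dominated convergence they hold for $\omega$ and local $A,B\in\cK$. Now let $A\in\cA$. Since $\pi(\cA)''=\pi(\cK)''$, Kaplansky's theorem provides local $A_i\in\cK$ with $\pi(A_i)^\#\Omega\to\pi(A)^\#\Omega$, and likewise for $B$. As $\omega$ is invariant, the two-point functions converge uniformly in $t$. So the identities hold on $\cA$.

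For $\beta=\infty$, the condition is that the functions $t\mapsto\omega(B\alpha_t(A))$ contain no negative frequencies \cite[Prop.~5.3.19]{BrRo}. It is preserved under the same two limits.

(iii) For a unital C*-dynamical system, the KMS states at $\beta<\infty$ form a weak-* compact simplex whose extremal points are factor states \cite[Thm.~5.3.30]{BrRo}. The ground states form a weak-* compact convex set whose extremal points are pure \cite[Thm.~5.3.37]{BrRo}. The set $\mathcal E_\beta$ is a face of the respective set, because a proper convex combination of two states is locally normal if and only if both of them are. By Lemma~\ref{l:kms}, it is singled out by the closed conditions $\omega(\chi(n_x>L))\le Ce^{2/\beta-cL}$. A closed face inherits the stated properties. Finally, the translations act on $\mathcal E_\beta$ and have a fixed point by the Markov--Kakutani theorem.
\end{proof}

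\section{Conclusions}

In most propagation estimates for lattice bosons, the on-site interaction is removed at the outset because it commutes with the occupation numbers. Such estimates must also hold for free bosons, and so they cannot be uniform in the state. We have used the interaction to make the time integrals of the fields bounded. This gave a state-independent bound on the accumulation of particles and a C*-dynamical system for the Bose--Hubbard model. It also gave the thermodynamic limit for all translation invariant states of finite density in up to three dimensions, and a priori bounds for equilibrium states.

We have not shown that $\cA=\cK$, or that the finite volume dynamics converges in norm without any condition on the occupation numbers. What we have proved is that the two algebras have the same weak closure in every tempered state. We doubt that unconditional norm convergence holds, since the velocity of sound grows with the density. The case of translation invariant states with merely finite density in $d\ge4$ is also open. Finally, the cutoff in Proposition~\ref{p:screen} grows exponentially in time. That proposition removes assumptions on the state, but it does not improve the long-time light cones of \cite{KVS,ElLe} for states whose density is controlled everywhere.

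\end{document}
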